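\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\def\ve{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\pd{\partial}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\R{\mathbb R}
\def\g{\gamma}
\def\l{\lambda}
\def\o{\omega}
\def\s{\sigma}
\def\z{\zeta}
\def\cL{\mathcal L}
\def\cH{\mathcal H}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cQ{\mathcal Q}
\def\bv{\mathbf v}
\def\<{\langle}
\def\>{\rangle}
\def\q{\quad}
\def\dvv{\operatorname{div}}
\def\tr{\operatorname{tr}}
\def\cinf{C^\infty}
\def\oxy{\Omega^{x,y}}
\def\mexy{\mu^{x,y}_\ve}
\def\tmexy{\tilde\mu^{x,y}_\ve}
\def\tgoxy{T_\g\Omega^{x,y}}
\def\tghxy{T_\g H^{x,y}}

\begin{document}

\begin{center}
\LARGE\textbf{Gaussian fluctuations of sub-Riemannian diffusion bridges by a change of drift}
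\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.2in}

\begin{abstract}
We give a short proof of the theorem of Bailleul, Mesnager and Norris that, outside the cut locus, a sub-Riemannian diffusion bridge has Gaussian fluctuations in small time, together with the accompanying equivalent for the heat kernel.
A change of drift, built from a solution of the Hamilton--Jacobi equation, removes the exponential factor exactly.
The conditioning is then handled by a change of variables in $\R^d$.
The only estimate taken from the theory of hypoelliptic operators is a crude upper bound on the heat kernel.
The manifold need not be complete, nor the rank constant.
\end{abstract}

\section{Introduction}\label{INT}
Let $M$ be a connected $\cinf$ manifold of dimension $d$, carrying an operator
\begin{equation}\label{HOR}
\cL=\frac12\sum_{\ell=1}^mX_\ell^2+X_0.
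\end{equation}
The vector fields $X_0,\dots,X_m$ are $\cinf$, and $X_1,\dots,X_m$, with their iterated brackets, span every tangent space.
Write $X(z):\R^m\to T_zM$ for the linear map with columns $X_1(z),\dots,X_m(z)$, and set $a=XX^*$.
Fix a positive $\cinf$ measure $\nu$ on $M$.
Taking divergences with respect to $\nu$, we have
$$
\cL f=\tfrac12\dvv(a\nabla f)+\<\nabla f,W\>
$$
for some vector field $W$.
The diffusion generated by $\cL$, killed on explosion, has a positive $\cinf$ transition density $p(t,z,w)$ with respect to $\nu$, the Dirichlet heat kernel.
Let $\oxy$ be the space of continuous paths $\o:[0,1]\to M$ from $x$ to $y$, and let $\mexy$ be the law on $\oxy$ of the bridge of the diffusion generated by $\ve\cL$.

A control for an absolutely continuous path $\o$ is a function $h\in L^2([0,1],\R^m)$ with $\dot\o_t=X(\o_t)h_t$ for almost all $t$.
The energy $I(\o)$ is the least value of $\int_0^1|h_t|^2dt$ among such controls, and is infinite if there are none.
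The sub-Riemannian distance $d(x,y)=\inf_{\oxy}\sqrt I$ induces the topology of $M$.
Write $d(x,\infty)$ for the supremum of the radii of relatively compact metric balls centred at $x$.
A path $\g\in\oxy$ is minimal if $I(\g)=d(x,y)^2$.
It is strongly minimal if, moreover, for some $\delta>0$, all paths in $\oxy$ of energy less than $I(\g)+\delta$ lie in one compact set.

Suppose that there is a unique minimal path $\g$.
Let $\tgoxy$ be the space of continuous vector fields along $\g$ which vanish at both ends, with the uniform topology.
Take any $\cinf$ map $\theta:M\to\R^d$ whose derivative $\theta'$ is invertible along $\g$, and let $\tmexy$ be the law on $\tgoxy$, under $\mexy$, of
$$
t\mapsto\theta'(\g_t)^{-1}(\theta(\o_t)-\theta(\g_t))/\sqrt\ve.
$$
The cut locus, the bicharacteristic $\l$ over $\g$, and the linear maps $J_t:T^*_xM\to T_{\g_t}M$ and $K_t:T_y^*M\to T_{\g_t}M$ are defined at the start of Section \ref{BIC}.

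\begin{theorem}\label{MAIN}
Suppose that $\oxy$ contains a unique minimal path $\g$, that $(x,y)$ is outside the cut locus, and that one of the following holds:
\begin{itemize}
\item[{\rm(a)}] $d(x,y)<d(x,\infty)+d(y,\infty)$,
\item[{\rm(b)}] $\g$ is strongly minimal, and $W=a\beta$ for a $\cinf$ $1$-form $\beta$ with $\sup_Ma(\beta,\beta)<\infty$.
\end{itemize}
Then, as $t\to0$,
\begin{equation}\label{HK}
p(t,x,y)=c(x,y)t^{-d/2}\exp\{-d(x,y)^2/(2t)\}(1+o(1))
\end{equation}
where, computing the determinant with respect to $\nu$,
\begin{equation}\label{CXY}
c(x,y)=(2\pi)^{-d/2}|\det J_1|^{-1/2}\exp\int_0^1\<\l_t,W(\g_t)\>dt.
\end{equation}
Furthermore, as $\ve\to0$, the measures $\tmexy$ converge weakly to the zero-mean Gaussian measure $\mu_\g$ on $\tgoxy$ with covariance
\begin{equation}\label{COV}
\int v_s\otimes v_t\,\mu_\g(dv)=J_sJ_1^{-1}K_t^*,\q s\le t.
\end{equation}
\end{theorem}

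This contains both forms of the main result of Bailleul, Mesnager \& Norris \cite[Theorems 1.1 and 1.2]{BMN}.
Their first form concerns bounded vector fields on $\R^d$, for which $d(x,\infty)=\infty$, so (a) holds.
Their second form is the theorem above, with the restriction $W=a\beta$ imposed in case (a) as well.
They also describe $\mu_\g$ by the second variation of the energy, and we recover this description in Section \ref{SEC}.

The Gaussian limit goes back to Molchanov \cite{Mo} in the Riemannian case.
For hypoelliptic operators on $\R^d$, the equivalent \eqref{HK} is due to Ben Arous \cite{BA}, following Bismut \cite{B}, and is the first term of a full expansion.
Inahama \& Taniguchi \cite{IT} obtained expansions on the cut locus using Watanabe's calculus.
Neel \& Sacchelli \cite{NS} transferred the expansion of \cite{BA} to incomplete manifolds, for strongly normal geodesics, allowing a general drift in case (a).

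For the bridge, the only proof we know in the present generality is that of \cite{BMN}.
It uses Laplace's method on Wiener space, with the exponential integrability estimate of \cite{BA}, and then $d+1$ Malliavin integrations by parts with bounds uniform in $\ve$.
Fourier inversion, a tightness estimate and a diagonalization in the second Wiener chaos follow.
It is localized by a theorem of Bailleul \& Norris \cite{BN}, which rests on volume doubling, a Poincar\'e inequality and Moser iteration.
We use none of these steps. Our argument has three parts.

First, we change the drift of the diffusion using a solution $S$ of the Hamilton--Jacobi equation near $\g$.
The Girsanov density is $e^{-S/\ve}$ times a \emph{bounded} factor, so no question of exponential integrability arises.

Second, we stop the bridge at time $1-\ve^5$.
The heat kernel over the remaining time is an approximate identity whose height is polynomial in $1/\ve$.
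We may therefore discard any event whose probability is smaller than all powers of $\ve$.
On what remains, the endpoint is a diffeomorphic function of $d$ Cameron--Martin parameters.
One change of variables gives both \eqref{HK} and the weak convergence on path space.

Third, with the new drift, the diffusion is exponentially unlikely to stray from $\g$.
Localization then needs only a logarithmic upper bound for $p$, which we derive from the exponential martingale inequality.

Apart from textbook material, we quote one result, the bound $p\le Ct^{-N}e^{-c|z-w|^2/t}$ of Kusuoka \& Stroock \cite{KS}, stated below as Theorem \ref{KST}.
That bound was obtained by Malliavin calculus, and \cite{BMN} also relies on the same paper.
It makes no reference to $\g$, to the distance or to the cut locus, and the values of $N$ and $c$ are irrelevant to us.

Several of the devices are borrowed.
The change of drift is that of Elworthy \& Truman \cite{ET}; see also Fleming \cite{F} and, for degenerate operators, Watling \cite{W}.
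Singling out $d$ directions in Wiener space is an idea of Bismut \cite{B}, and changing variables along them is the stratification method of \cite{DLS}.
Playing a polynomial density bound against a very small probability is the mechanism of L\'eandre's upper bound \cite{L}.
In case (b) we use the forward and backward martingales of Lyons \& Zheng \cite{LZ}, in the manner of Takeda \cite{T}.
Condition (a) is due to Hsu \cite{H}.
Our contribution is to combine these, using the last instant of the bridge as a mollifier.

In Section \ref{BIC} we construct $S$ and the measure $\mu_\g$.
Section \ref{DRI} contains the proof of Theorem \ref{MAIN}, subject to two estimates which are established in Section \ref{LOC}.
Section \ref{SEC} relates $\mu_\g$ to the energy.
Throughout, $C$ and $c$ are positive constants which may change from line to line, and $\|\cdot\|$ is the norm of $L^2[0,1]$.

\section{Bicharacteristics, the Hamilton--Jacobi equation and the limit measure}\label{BIC}
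Let $\psi_t$ be the Hamiltonian flow on $T^*M$ of $\cH(z,\xi)=\frac12|X(z)^*\xi|^2$, and let $\pi:T^*M\to M$ be the projection.
The orbits of $\psi$ are called bicharacteristics.
If the unique minimal path $\g$ is the projection of a bicharacteristic $\l$, set
$$
J_t\xi=\left.\frac\pd{\pd\delta}\right|_{\delta=0}\pi\psi_t(\l_0+\delta\xi),\q
K_t\xi=\left.\frac\pd{\pd\delta}\right|_{\delta=0}\pi\psi_{t-1}(\l_1-\delta\xi).
$$
In Bismut's definition \cite{B}, $(x,y)$ is outside the cut locus when such $\g$ and $\l$ exist and $J_1$ is invertible.
We assume this from now on, and write $D=d(x,y)$.
The control of least norm for $\g$ is $X(\g)^*\l$, so $D^2=2\cH(\l_t)=\<\l_t,\dot\g_t\>$ for all $t$.

A minimal path has no loops, so $\g$ is either constant or a smooth embedded arc.
It therefore has a neighbourhood $U$ diffeomorphic to a box.
On replacing the first coordinate by the integral in that coordinate of the density of $\nu$, we obtain a chart in which $\nu$ is Lebesgue measure.
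We identify $U$ with its image in $\R^d$, write $B(z,r)$ for open Euclidean balls, and regard $\l_t$ as a vector in $\R^d$.

Set $\s_t=X(\g_t)$ and $a_t=\s_t\s_t^*$, and define matrices $A_t$ and $R_t$ by
$$
A_tv=(\nabla_va)(\g_t)\l_t,\q R_t=\pd_z^2\cH(\g_t,\l_t).
$$
The linearized flow along $\l$ is
\begin{equation}\label{JAC}
\dot v=Av+aq,\q\dot q=-Rv-A^*q.
\end{equation}
We call its solutions Jacobi fields.
Thus $J_t\xi=v_t$ when $(v_0,q_0)=(0,\xi)$, and $K_t\xi=v_t$ when $(v_1,q_1)=(0,-\xi)$.
Call a pair $\bv=(v,w)$ admissible if $w\in L^2([0,1],\R^m)$ and $v$ is absolutely continuous with $\dot v=Av+\s w$.
On such pairs, define the symmetric form
$$
\cQ(\bv,\bv')=\int_0^1\big(\<w_t,w_t'\>-\<v_t,R_tv_t'\>\big)dt.
$$
Each Jacobi field gives an admissible pair $(v,\s^*q)$ and, for any admissible $(v',w')$,
\begin{equation}\label{GREEN}
\frac d{dt}\<q,v'\>=\<\s^*q,w'\>-\<v,Rv'\>.
\end{equation}

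\begin{lemma}\label{POS}
If $\bv$ is admissible and $v_0=v_1=0$, then $\cQ(\bv,\bv)\ge0$.
\end{lemma}
\begin{proof}
Let $\o\in\oxy$ be uniformly close to $\g$, with control $h=X(\o)^*\l+u$, so that
\begin{equation}\label{CTRL}
\dot\o=a(\o)\l+X(\o)u.
\end{equation}
Then $|h|^2=|u|^2+2\<\l,\dot\o\>-2\cH(\o,\l)$.
Subtract the same identity for $\g$, for which $u=0$, and integrate by parts using $\dot\l=-\pd_z\cH(\g,\l)$.
Taylor's formula gives
\begin{equation}\label{EN}
\|h\|^2-D^2=\|u\|^2-\int_0^1\<\o_t-\g_t,R_t(\o_t-\g_t)\>dt+O(\|\o-\g\|_\infty^3).
\end{equation}
Let $q^\xi$ be the second component of the Jacobi field starting from $(0,\xi)$.
Solve \eqref{CTRL} from $x$ with $u=\delta w+\s^*q^\xi$.
At $(\delta,\xi)=(0,0)$, the derivatives of $\o$ in $\delta$ and in $\xi$ are $v$ and $J$.
Since $v_1=0$ and $J_1$ is invertible, the implicit function theorem provides $\xi=O(\delta^2)$ for which $\o_1=y$.
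By \eqref{EN} and minimality, $0\le\delta^2\cQ(\bv,\bv)+O(\delta^3)$.
\end{proof}

\begin{proposition}\label{HJP}
On a neighbourhood of $\{(t,\g_t):t\in[0,1]\}$ there is a $\cinf$ function $S$ such that
\begin{equation}\label{HJ}
\pd_tS+\cH(z,\nabla S)=0,\q\nabla S(t,\g_t)=\l_t,\q S(t,\g_t)=tD^2/2.
\end{equation}
\end{proposition}
\begin{proof}
We use Jacobi's classical argument with a broken field.
Since $J_1$ is invertible, there is a matrix $\Lambda$ such that $\bar q_1=\Lambda\bar v_1$ for all Jacobi fields $(\bar v,\bar q)$ with $\bar v_0=0$.
Fix $\alpha>|\Lambda|$.
Suppose that a Jacobi field $(v,q)$ has $q_1=-\alpha v_1$ and $v_s=0$ for some $s\in[0,1]$.
We claim that it vanishes identically.
Let $(\bar v,\bar q)$ be the Jacobi field with $\bar v_0=0$ and $\bar v_1=v_1$, and consider the admissible pairs
$$
\bv=1_{[s,1]}(v,\s^*q),\q\bar\bv=(\bar v,\s^*\bar q).
$$
By \eqref{GREEN}, we have $\cQ(\bv,\bv)=\<q_1,v_1\>$ and $\cQ(\bar\bv,\bv)=\cQ(\bar\bv,\bar\bv)=\<\bar q_1,v_1\>$.
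Lemma \ref{POS} applies to $\bv-\bar\bv$ and gives
$$
0\le\<q_1-\bar q_1,v_1\>\le-(\alpha-|\Lambda|)|v_1|^2.
$$
So $v_1=q_1=0$, which proves the claim.

Now prescribe the terminal value $S(1,z)=D^2/2+\<\l_1,z-y\>-\alpha|z-y|^2/2$.
The claim says that, for every $t\in[0,1]$, the characteristic map $z\mapsto\pi\psi_{t-1}(z,\nabla S(1,z))$ has invertible derivative at $y$.
Hence the characteristics starting near $y$ foliate a neighbourhood of the graph of $\g$, and the method of characteristics yields a smooth solution there with $\nabla S(t,\g_t)=\l_t$.
Finally, $\frac d{dt}S(t,\g_t)=\<\l_t,\dot\g_t\>-\cH(\g_t,\l_t)=D^2/2$.
\end{proof}

Set $b=a\nabla S$ and $P_t=\nabla^2S(t,\g_t)$.
Then $b(t,\g_t)=\dot\g_t$ and $\nabla b(t,\g_t)=A_t+a_tP_t$.
Differentiating the equation in \eqref{HJ} twice gives
\begin{equation}\label{RIC}
\dot P+PA+A^*P+PaP+R=0.
\end{equation}
Define
$$
\dot\Phi=(A+aP)\Phi,\q\Phi_0=\operatorname{id},\q e_t=\Phi_t^{-1}\s_t,\q\Sigma_t=\int_0^te_se_s^*ds.
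$$
In terms of $r=q-Pv$, the system \eqref{JAC} reads $\dot v=(A+aP)v+ar$ and $\dot r=-(A+aP)^*r$.
Solving it, we find
\begin{equation}\label{JK}
J_t=\Phi_t\Sigma_t,\q K_t=\Phi_t(\Sigma_1-\Sigma_t)\Phi_1^*.
\end{equation}
In particular, $\Sigma_1$ is positive-definite and $\det J_1>0$.
For a Brownian motion $B$ in $\R^m$, set
\begin{equation}\label{YDEF}
Y_t=\Phi_t\int_0^te_sdB_s,\q Y^0_t=Y_t-J_tJ_1^{-1}Y_1.
\end{equation}
For $s\le t$, we have $\E(Y_sY_t^*)=J_s\Phi_t^*$.
It follows that $Y^0$ is uncorrelated with $Y_1$, hence independent of it, and that
$$
\E(Y_s^0(Y_t^0)^*)=J_s\Phi_t^*-J_sJ_1^{-1}\Phi_1\Sigma_t\Phi_t^*=J_sJ_1^{-1}K_t^*.
$$
So the measure $\mu_\g$ of Theorem \ref{MAIN} exists: it is the law of $Y^0$.

\section{Change of drift and a local limit theorem}\label{DRI}
We work with the finite measures
$$
\Pi_\ve=\ve^{d/2}e^{D^2/(2\ve)}p(\ve,x,y)\,\mexy.
$$
Fix $\rho_0>0$ so that the tube $\{(t,z):t\in[0,1],\,|z-\g_t|\le\rho_0\}$ lies in the domain of $S$.
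For $\rho\in(0,\rho_0]$, let $\tau$ be the first time at which a path leaves $B(\g_t,\rho)$, with $\tau=\infty$ if there is none.
The following two estimates are proved in Section \ref{LOC}.
Conditions (a) and (b) are needed only for the second.

\begin{lemma}\label{CRUDE}
For each compact $K\subseteq U$ there are $C,N,c,r_0>0$ such that
\begin{equation}\label{CR}
p(t,z,w)\le Ct^{-N}e^{-cr^2/t}
\end{equation}
for all $t\in(0,1]$, $w\in K$, $r\in[0,r_0]$ and $z\in M\setminus B(w,r)$.
Moreover, $\int_{B(y,\ve^2)}p(\ve^6,z,y)dz\to1$ as $\ve\to0$.
\end{lemma}

\begin{proposition}\label{EXIT}
If $\rho$ is small enough, then $\Pi_\ve(\tau<1)\to0$ as $\ve\to0$.
\end{proposition}

We will often use the exponential martingale inequality: if a continuous local martingale $\cM$, defined up to some lifetime, has $\cM_0=0$ and $\<\cM\>_t\le Ct$, then
\begin{equation}\label{EMI}
\PP\Big(\sup_{s\le t}\cM_s\ge\delta\Big)\le e^{-\delta^2/(2Ct)},\q\delta\ge0.
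\end{equation}

Let $x^\ve$ be the diffusion generated by $\ve\cL$, started at $x$.
On events determined by the path up to a time $t<1$, the measure $p(\ve,x,y)\mexy$ has density $p(\ve(1-t),\o_t,y)$ with respect to the law of $x^\ve$.
By optional stopping, if $\tau'$ is a stopping time and $\Gamma\ge0$ depends only on the path up to $\tau'$, then
\begin{equation}\label{STOP}
\int_{\{\tau'<1\}}\Gamma\,d\Pi_\ve=\ve^{d/2}e^{D^2/(2\ve)}\,\E\big(\Gamma(x^\ve)\,p(\ve(1-\tau'),x^\ve_{\tau'},y);\ \tau'<1\big).
\end{equation}

Let $\tilde X_0$ be the It\^o drift of $\cL$ in the chart.
When they are evaluated along the process $Z$ below, we understand that $X$, $\tilde X_0$, $b$ and $\cL S$ have been cut off, away from the tube of radius $\rho_0$, to become smooth and compactly supported in $\R^d$.
Let $Z=Z^\ve$ solve
\begin{equation}\label{ZSDE}
dZ_t=b(t,Z_t)dt+\sqrt\ve X(Z_t)dB_t+\ve\tilde X_0(Z_t)dt,\q Z_0=x.
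\end{equation}
Gronwall's lemma gives $\|Z-\g\|_\infty\le C(\ve+\sqrt\ve\|\int_0^\cdot X(Z)dB\|_\infty)$.
So, by \eqref{EMI}, there is $c_0=c_0(\rho)>0$ such that
\begin{equation}\label{TUBE}
\PP(\tau(Z)\le1)\le Ce^{-2c_0/\ve}.
\end{equation}
Up to time $\tau$, the process $Z$ differs from $x^\ve$ by the additional drift $a\nabla S$.
By Girsanov's theorem and It\^o's formula, for $t\le\tau$, the density of the law of $Z$ with respect to that of $x^\ve$ is
$$
\exp\left\{\frac1\ve\left(S(t,\o_t)-\int_0^t\big(\pd_sS+\ve\cL S+\cH(\cdot,\nabla S)\big)(s,\o_s)ds\right)\right\}.
$$
The first and third terms in the integral cancel, by \eqref{HJ}.
So, when $\tau'\le\tau$, we can rewrite \eqref{STOP} as
\begin{equation}\label{GIR}
\int_{\{\tau'<1\}}\Gamma\,d\Pi_\ve
=\ve^{d/2}\,\E\left(\Gamma(Z)\,e^{(S(1,y)-S(\tau',Z_{\tau'}))/\ve+\int_0^{\tau'}\cL S(t,Z_t)dt}\,p(\ve(1-\tau'),Z_{\tau'},y);\ \tau'<1\right).
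\end{equation}

Set $V^\ve=(Z^\ve-\g)/\sqrt\ve$ and $T=1-\ve^5$.
The next lemma, whose proof closes this section, makes no use of hypoellipticity.

\begin{lemma}\label{LLT}
Let $k_\ve\ge0$ be measurable functions on $\R^d$ whose integrals tend to $1$, whose supports shrink to $\{0\}$, and such that $\sup k_\ve=O(\ve^{-n})$ for some $n$.
Let $\Gamma_\ve$ and $\Gamma_0$ be uniformly bounded measurable functions on $C([0,1],\R^d)$ such that $\Gamma_\ve(v_\ve)\to\Gamma_0(v)$ whenever $v_\ve\to v$ uniformly.
Then
$$
\E\big(\Gamma_\ve(V^\ve)k_\ve(V^\ve_T)\big)\to(2\pi)^{-d/2}(\det J_1\det\Phi_1)^{-1/2}\,\E\,\Gamma_0(Y^0).
$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{MAIN}]
Fix $\rho$ as in Proposition \ref{EXIT}.
Let $\tau'$ be the first time $t\ge T$ at which $\o_t\notin B(y,\ve^2)$.
By \eqref{STOP} and \eqref{CR}, for small $\ve$,
$$
\Pi_\ve(\tau'<1)\le Ce^{D^2/(2\ve)}\sup_{s\le\ve^6}s^{-N}e^{-c\ve^4/s}=C\ve^{-6N}e^{D^2/(2\ve)-c/\ve^2}\to0.
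$$
So the event $F_\ve=\{\tau\wedge\tau'<1\}$ has $\Pi_\ve(F_\ve)\to0$.
Off $F_\ve$, the path $v^\ve=(\o-\g)/\sqrt\ve$ satisfies $\|v^\ve-v^\ve_{\cdot\wedge T}\|_\infty\le C\ve^{3/2}$, and the event
$$
E_\ve=\{\tau>T,\ \o_T\in B(y,\ve^2)\}
$$
occurs.
It will therefore be enough to show, for bounded Lipschitz $G\ge0$ on $C([0,1],\R^d)$, that
\begin{equation}\label{GOAL}
\int_{E_\ve}G(v^\ve_{\cdot\wedge T})\,d\Pi_\ve\to c(x,y)\,\E\,G(Y^0).
\end{equation}
Indeed, the case $G=1$ shows that the total mass of $\Pi_\ve$ tends to $c(x,y)$, which is \eqref{HK}.
On dividing by this mass, we see that $v^\ve$, defined arbitrarily on $F_\ve$, converges in law under $\mexy$ to $Y^0$.
Off $F_\ve$, the path which defines $\tmexy$ differs from $v^\ve$ by at most $C\sqrt\ve\|v^\ve\|_\infty^2$, so it has the same limit.

To prove \eqref{GOAL}, set
\begin{align*}
k_\ve(w)&=\ve^{d/2}p(\ve^6,\g_T+\sqrt\ve w,y)1_{B(y,\ve^2)}(\g_T+\sqrt\ve w),\\
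\Gamma_\ve(v)&=G(v_{\cdot\wedge T})\exp\int_0^T\cL S(t,\g_t+\sqrt\ve v_t)dt.
\end{align*}
By Lemma \ref{CRUDE}, these satisfy the hypotheses of Lemma \ref{LLT}, with $\Gamma_0=G\exp\int_0^1\cL S(t,\g_t)dt$.
Apply \eqref{GIR} at the stopping time $T\wedge\tau$.
On $E_\ve$ we have $|S(1,y)-S(T,\o_T)|\le C\ve^2$, so the left side of \eqref{GOAL} equals
$$
(1+O(\ve))\,\E\big(\Gamma_\ve(V^\ve)k_\ve(V^\ve_T);\ \tau>T\big).
$$
By \eqref{TUBE} and the polynomial bound on $k_\ve$, the restriction $\tau>T$ may be dropped, and Lemma \ref{LLT} gives the limit.
It remains to evaluate the constant.
Since $\cL S=\frac12\dvv b+\<\nabla S,W\>$ and $\dvv b(t,\g_t)=\tr(A_t+a_tP_t)$, Liouville's formula gives
$$
\exp\int_0^1\cL S(t,\g_t)dt=(\det\Phi_1)^{1/2}\exp\int_0^1\<\l_t,W(\g_t)\>dt.
$$
The factors $\det\Phi_1$ cancel, leaving \eqref{CXY}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LLT}]
For $\delta\in\R$ and $\z\in\R^d$, let $Z(\delta,\z)$ solve
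$$
dZ_t=b(t,Z_t)dt+X(Z_t)(\delta\,dB_t+e_t^*\z\,dt)+\delta^2\tilde X_0(Z_t)dt,\q Z_0=x.
$$
We use the standard theorem on dependence on parameters \cite[Section 4.6]{K}.
There is a version which is smooth in $(\delta,\z)$, whose derivatives solve the formally differentiated equations.
Moreover, the supremum $\kappa$ of its second derivatives, over $t\in[0,1]$, $|\delta|\le1$ and $|\z|\le1$, has moments of all orders.
(The derivatives solve linear equations, so have locally uniform moment bounds, and Sobolev's inequality then controls the supremum.)

At $(0,0)$, the solution is $\g$, and its derivatives in $\delta$ and $\z$ are $Y$ and $J$, by \eqref{YDEF} and \eqref{JK}.
Set $V^\ve(\z)=(Z(\sqrt\ve,\sqrt\ve\z)-\g)/\sqrt\ve$.
By Taylor's formula, for $\z$ in the open unit ball $O$,
\begin{equation}\label{TAY}
\|V^\ve(\z)-Y-J\z\|_\infty+\|\pd_\z V^\ve(\z)-J\|_\infty\le C\kappa\sqrt\ve.
\end{equation}

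Now $V^\ve(\z)$ is obtained from $V^\ve$ by adding $\int_0^\cdot e_t^*\z\,dt$ to $B$.
Apply the Cameron--Martin formula for each $\z$, and average against a continuous probability density $\chi$ with compact support in $O$.
The expectation in the statement becomes $\E\,\Theta_\ve$, where
$$
\Theta_\ve=\int_O\varphi(\z)\,\Gamma_\ve(V^\ve(\z))\,k_\ve(V_T^\ve(\z))\,d\z,\q
\varphi(\z)=\chi(\z)e^{-\<\z,\xi\>-\<\z,\Sigma_1\z\>/2},\q\xi=\int_0^1e_tdB_t.
$$
We always have $|\Theta_\ve|\le C\ve^{-n}e^{|\xi|}$, while $\PP(\kappa>\ve^{-1/4})$ is smaller than every power of $\ve$.
By Cauchy--Schwarz, the event $\{\kappa>\ve^{-1/4}\}$ contributes nothing in the limit.

On the complementary event, consider the map $\Psi_\ve(\z)=V_T^\ve(\z)$.
By \eqref{TAY}, once $\ve$ is below a deterministic threshold, $|J_1^{-1}\Psi_\ve'-\operatorname{id}|\le1/2$ on $O$.
So $\Psi_\ve$ is a diffeomorphism of $O$ onto its image, with Jacobian bounded below.
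The substitution $w=\Psi_\ve(\z)$ gives
\begin{equation}\label{CHV}
\Theta_\ve=\int_{\Psi_\ve(O)}\left.\frac{\varphi(\z)\Gamma_\ve(V^\ve(\z))}{|\det\Psi_\ve'(\z)|}\right|_{\z=\Psi_\ve^{-1}(w)}k_\ve(w)\,dw,
\end{equation}
and in particular $|\Theta_\ve|\le Ce^{|\xi|}$.

Fix a sample point and set $\z_0=-J_1^{-1}Y_1=-\Sigma_1^{-1}\xi$.
By \eqref{TAY}, $\Psi_\ve(\z)\to J_1(\z-\z_0)$ in $C^1(O)$.
So the points $\z\in O$ which are mapped into the support of $k_\ve$ approach $\z_0$ uniformly.
If $\z_0\notin O$, then $\Theta_\ve=0$ eventually, and $\varphi(\z_0)=0$.
If $\z_0\in O$, then $\Psi_\ve(O)$ eventually contains a fixed neighbourhood of $0$, because $\z\mapsto\z-J_1^{-1}(\Psi_\ve(\z)-w)$ is a contraction of a small closed ball about $\z_0$ for all small $w$.
In either case, since $Y+J\z_0=Y^0$, we obtain from \eqref{CHV}
$$
\Theta_\ve\to\varphi(\z_0)\Gamma_0(Y^0)/\det J_1.
$$
By dominated convergence, the expectations converge too.
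Finally, $\z_0$ is independent of $Y^0$ and has law $N(0,\Sigma_1^{-1})$, and $\varphi(\z_0)=\chi(\z_0)e^{\<\z_0,\Sigma_1\z_0\>/2}$.
Hence $\E\,\varphi(\z_0)=(2\pi)^{-d/2}(\det\Sigma_1)^{1/2}$, and $\det\Sigma_1=\det J_1/\det\Phi_1$ by \eqref{JK}.
\end{proof}

\section{Heat kernel bounds and localization}\label{LOC}
In this section, $(x_t)$ is the diffusion generated by $\cL$, and $\PP_z$ is its law when started at $z$.
The following is a special case of \cite[Corollary 3.25]{KS}.

\begin{theorem}\label{KST}
Let $\bar\cL$ be an operator on $\R^d$ of the form \eqref{HOR}, whose vector fields are bounded, with bounded derivatives of all orders.
Suppose that the brackets of $X_1,\dots,X_m$ up to some fixed length span $\R^d$ uniformly.
Then, for every compact set $K$, there are $C,N,c>0$ such that the heat kernel of $\bar\cL$ satisfies
$$
\bar p(t,z,w)\le Ct^{-N}e^{-c|z-w|^2/t},\q z,w\in K,\q t\in(0,1].
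$$
\end{theorem}

\begin{proof}[Proof of Lemma \ref{CRUDE}]
We use the excursion decomposition familiar from \cite{A,H}.
We may suppose that $y\in K$.
Choose open sets with $K\subseteq U_1\Subset U_2\Subset U$, and $\chi\in\cinf_c(U)$ with $0\le\chi\le1$ and $\chi=1$ near $\bar U_2$.
Theorem \ref{KST} applies to
$$
\bar\cL=\frac12\sum_{\ell=1}^m(\chi X_\ell)^2+\frac12\sum_{i=1}^d((1-\chi)\pd_i)^2+\chi X_0,
$$
which agrees with $\cL$ on $U_2$.
Let $p_2\le\bar p$ be the transition density of the common diffusion killed on leaving $U_2$, extended by zero.
Let $T_1<T_2<\dots$ be the successive times at which $(x_t)$ enters $\bar U_1$ after having been outside $U_2$.
By the strong Markov property, for $z\in M$ and almost all $w\in U_1$,
$$
p(t,z,w)=p_2(t,z,w)+\sum_{n\ge1}\E_z\big(p_2(t-T_n,x_{T_n},w);\ T_n<t\big).
$$
Since $x_{T_n}\in\pd U_1$, each integrand is at most $Ce^{-c/t}$ for $w$ in a neighbourhood of $K$.
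By \eqref{EMI}, each passage from $\pd U_1$ to $\pd U_2$ lasts at least some fixed time with conditional probability at least $1/2$, so $\sum_n\PP_z(T_n<1)\le C$.
The same reasoning applies to $\bar p$.
By subtraction, and continuity in $w$,
$$
|p(t,z,w)-1_{U_2}(z)\bar p(t,z,w)|\le Ce^{-c/t},\q z\in M,\q w\in K,\q t\in(0,1].
$$
This gives \eqref{CR}.
Next, the formal adjoint of $\bar\cL$ is a diffusion operator plus a bounded potential.
So, by the Feynman--Kac formula, $\int f(z)\bar p(t,z,y)dz\to f(y)$ as $t\to0$ for $f\in\cinf_c(U_2)$.
Take $f=1$ near $y$ and $t=\ve^6$.
The part of the integral outside $B(y,\ve^2)$ is $O(\ve^{-6N}e^{-c/\ve^2})$, and the second assertion follows.
\end{proof}

The next lemma is known (see Garofalo \& Nhieu \cite{GN}), and is proved by Friedrichs' commutator argument.

\begin{lemma}\label{SMO}
Let $g:M\to\R$ be $1$-Lipschitz for the sub-Riemannian distance, let $K$ be compact and let $\eta>0$.
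There is $f\in\cinf(M)$ with $|X^*\nabla f|\le1$ on $M$ and $|f-g|\le\eta$ on $K$.
If $g$ is constant outside a compact set, then $f$ may be chosen to have the same property.
\end{lemma}
\begin{proof}
Let $\Xi=Xu$, with $u$ a unit vector in $\R^m$.
The flow of $\Xi$ moves points at speed at most $1$, so $|\Xi g|\le1$ in the sense of distributions.
In a chart, let $\phi$ be a standard mollifier of radius $r$.
Then $\Xi(g*\phi)-(\Xi g)*\phi$ is given at $z$ by
$$
\int(g(w)-g(z))\big\{\<\Xi(z)-\Xi(w),\nabla\phi(z-w)\>+\dvv\Xi(w)\phi(z-w)\big\}dw.
$$
Here we could subtract $g(z)$ because the commutator vanishes on constants.
The kernel in braces is bounded in $L^1$ and $g$ is continuous, so this tends to $0$ as $r\to0$, locally uniformly in $z$ and uniformly in $u$.

Take a locally finite partition of unity $(\chi_i)_{i\ge1}$ with compact supports in charts, and let $\delta>0$.
Choose mollifications $g_i$ of $g$ such that, on the support of $\chi_i$,
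$$
|X^*\nabla g_i|\le1+\delta,\q|g_i-g|(1+|X^*\nabla\chi_i|)\le2^{-i}\delta.
$$
For $\tilde f=\sum_i\chi_ig_i$, we have $\nabla\tilde f=\sum_i\chi_i\nabla g_i+\sum_i(g_i-g)\nabla\chi_i$.
So $|X^*\nabla\tilde f|\le1+2\delta$ and $|\tilde f-g|\le\delta$.
Set $f=\tilde f/(1+2\delta)$ with $\delta$ small.
If $g$ is constant outside a compact set, then we can take $g_i=g$ for all but finitely many $i$.
\end{proof}

In case (a), fix positive numbers $r_1<d(x,\infty)$ and $r_2<d(y,\infty)$ with $r_1+r_2>D$.
The set
$$
M_0=\{z:d(x,z)<r_1\text{ or }d(y,z)<r_2\}
$$
is relatively compact, and a path in $\oxy$ which leaves it has energy at least $(r_1+r_2)^2$.
So $\g$ is strongly minimal in both cases.

\begin{proposition}\label{UB}
There is a compact neighbourhood $K_0\subseteq U$ of $\g$ such that, for each $\eta>0$ and all sufficiently small $t$,
$$
p(t,z,y)\le\exp\{-(d(z,y)^2-\eta)/(2t)\}\q\text{for all }z\in K_0.
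$$
\end{proposition}
\begin{proof}
In case (b), set $g(z)=d(z,y)$.
In case (a), set
$$
g(z)=\min\{d(z,y),\ r_2+(r_1-d(x,z))^+\}.
$$
This is constant outside $M_0$, and on $\g$ the first term in the minimum is strictly the smaller.
In both cases, $g$ is $1$-Lipschitz and equals $d(\cdot,y)$ on a compact neighbourhood $K_0\subseteq U$ of $\g$.
Given $\eta\in(0,1)$, take $f$ from Lemma \ref{SMO} for the set $K_0$.
Fix $r>0$ so small that the balls $B_z=B(z,r)$, for $z\in K_0$, lie in a compact subset of $U$ for which $r\le r_0$, and that $|f-f(z)|\le\eta$ on $B_z$.
Set
$$
\delta=(d(z,y)-5\eta)^+,\q m(s)=\int_{B_z}\PP_{z'}(x_s\in B_y)\,dz'.
$$
We claim that, for small $s$ and uniformly in $z\in K_0$,
\begin{equation}\label{INTB}
m(s)\le Ce^{-(1-\eta)\delta^2/(2s)}.
\end{equation}
We may suppose that $\delta>0$.
Then $f(x_0)-f(x_s)\ge\delta+\eta$ whenever $x_0\in B_z$ and $x_s\in B_y$.
The process
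$$
\cM_s=f(x_s)-f(x_0)-\int_0^s\cL f(x_u)du
$$
is a local martingale up to explosion, with $\<\cM\>_s\le s$.

In case (a), $\cL f$ is bounded, so the event in question forces $\cM_s\le-\delta$ for small $s$.
Hence \eqref{INTB} follows from \eqref{EMI}.

In case (b), suppose first that $\beta=0$.
Then $p$ is symmetric, so the measure $\int\PP_{z'}\,\nu(dz')$, restricted to paths which survive to time $s$, is invariant under time reversal on $[0,s]$.
Write $\hat\cM_s$ for $\cM_s$ evaluated on the reversed path.
The integrals of $\cL f$ cancel in the difference, giving
$$
\hat\cM_s-\cM_s=2(f(x_0)-f(x_s)).
$$
So our event forces either $x_0\in B_z$ and $\cM_s\le-\delta$, or $x_s\in B_y$ and $\hat\cM_s\ge\delta$.
By \eqref{EMI}, applied in each direction of time, $m(s)\le(\nu(B_z)+\nu(B_y))e^{-\delta^2/(2s)}$.
For general $\beta$, the law of the diffusion before explosion is obtained from the law $\PP^0$ for $\beta=0$ by a Girsanov transformation with bounded integrand $X^*\beta$.
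By H\"older's inequality, $\PP_{z'}(x_s\in B_y)\le C\,\PP^0_{z'}(x_s\in B_y)^{1-\eta}$ for $s\le1$.
Jensen's inequality now gives \eqref{INTB}.

To pass to a pointwise bound, write
$$
p(t,z,y)=\int_M\int_Mp(t^2,z,z')\,p(t-2t^2,z',y')\,p(t^2,y',y)\,\nu(dz')\nu(dy').
$$
By \eqref{CR}, the region $y'\notin B_y$ contributes at most $Ct^{-2N}e^{-c/t^2}$.
So does the region $z'\notin B_z$, by \eqref{CR} with radius $0$ and the bound $\PP_z(x_{t^2}\notin B_z)\le Ce^{-c/t^2}$, which follows from \eqref{EMI}.
The remaining region contributes at most $Ct^{-4N}m(t-2t^2)$.
Since $d(\cdot,y)$ is bounded on $K_0$ and $\eta$ is arbitrary, the result follows from \eqref{INTB}.
\end{proof}

\begin{lemma}\label{CAL}
If $\rho$ is small enough, then, for all $s\in[0,1)$ and all $z$ with $|z-\g_s|\le\rho$,
$$
S(1,y)-S(s,z)\le\frac{d(z,y)^2}{2(1-s)}.
$$
\end{lemma}
\begin{proof}
Note first that any sequence in $\oxy$ whose energies tend to $D^2$ converges uniformly to $\g$.
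For, by strong minimality, such paths eventually lie in one compact set.
They are then equicontinuous, with controls bounded in $L^2$.
By weak compactness, every subsequential limit has energy at most $D^2$, so it is $\g$.

If the lemma fails, then there are $(s_n,z_n)$ with $|z_n-\g_{s_n}|\to0$, and paths $\o^n:[s_n,1]\to M$ from $z_n$ to $y$, with controls $h^n$ such that
\begin{equation}\label{BAD}
\frac12\int_{s_n}^1|h_t^n|^2dt<S(1,y)-S(s_n,z_n)=\frac12(1-s_n)D^2+o(1).
\end{equation}
Set $\ell_n=d(\g_{s_n},z_n)+1/n$, so that $\ell_n\to0$.
Follow $\g$ for time $s_n$, then move to $z_n$ in time $\ell_n$ at speed at most $1$, and then follow $\o^n$.
After rescaling time to $[0,1]$, we obtain paths in $\oxy$ of energy at most $D^2+o(1)$, which must converge to $\g$.
Hence, for large $n$, the graph of $\o^n$ lies in the domain of $S$.
But then, by \eqref{HJ},
$$
\frac d{dt}S(t,\o^n_t)=\<X^*\nabla S,h_t^n\>-\tfrac12|X^*\nabla S|^2\le\tfrac12|h^n_t|^2,
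$$
which contradicts \eqref{BAD}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{EXIT}]
Take $\rho$ as in Lemma \ref{CAL}, and so small that the closed balls of radius $\rho$ about the points of $\g$ lie in $K_0$.
Consider the pairs $(s,z)$ with $s\in[0,1)$ and $|z-\g_s|=\rho$.
For these, $d(z,y)^2+(1-s)$ is bounded away from zero, since $z$ is away from $y$ when $s$ is near $1$.
So, given $\eta\in(0,1)$, Proposition \ref{UB} and Lemma \ref{CAL} show that, for small $\ve$ and all such pairs,
$$
\ve\log p(\ve(1-s),z,y)\le-\frac{d(z,y)^2-\eta\{d(z,y)^2+1-s\}}{2(1-s)}\le-(1-\eta)(S(1,y)-S(s,z))+\frac\eta2.
$$
As $S$ is bounded on the tube, we can fix $\eta$ so that the right side is at most $S(s,z)-S(1,y)+c_0$, with $c_0$ as in \eqref{TUBE}.
Now \eqref{GIR}, with $\tau'=\tau$ and $\Gamma=1$, gives
$$
\Pi_\ve(\tau<1)\le Ce^{c_0/\ve}\,\PP(\tau(Z)<1)\le Ce^{-c_0/\ve}.
$$
\end{proof}

\section{The limit measure and the second variation of the energy}\label{SEC}
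The proof of Theorem \ref{MAIN} is complete.
We now check that $\mu_\g$ has the variational description by which it is introduced in \cite{BMN}.
Let $\tghxy$ be the space of paths $v$ with $v_0=v_1=0$ such that $\bv=(v,w)$ is admissible for some $w$.
Let $Q(v)$ be the minimum of $\cQ(\bv,\bv)$ over such $w$.

\begin{proposition}
The form $Q$ makes $\tghxy$ a Hilbert space.
If $\phi$ is a continuous linear functional on $\tgoxy$, and $\tilde\phi\in\tghxy$ represents $\phi$ for the inner product of $Q$, then
$$
\int\phi(v)^2\mu_\g(dv)=Q(\tilde\phi).
$$
\end{proposition}
\begin{proof}
For an admissible pair with $v_0=v_1=0$, set $u=w-\s^*Pv$.
Then $\dot v=(A+aP)v+\s u$, so $v=v(u)$, where $v_t(u)=\Phi_t\int_0^te_su_sds$.
By \eqref{RIC},
$$
|u|^2=|w|^2-\<v,Rv\>-\frac d{dt}\<v,Pv\>,
$$
so $\cQ(\bv,\bv)=\|u\|^2$.
Thus $u\mapsto v(u)$ maps the closed subspace $\cN=\{u\in L^2:v_1(u)=0\}$ onto $\tghxy$, and $\sqrt Q$ is the quotient norm.
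Choose $n\in\cN$ with $\phi(v(u))=\<n,u\>_{L^2}$ for all $u\in\cN$.
Then $\tilde\phi=v(n)$ and $Q(\tilde\phi)=\|n\|^2$.

We have $\cN^\perp=\{e^*\z:\z\in\R^d\}$ and $v(e^*\z)=J\z$.
So the map $u\mapsto v(u)-JJ_1^{-1}v_1(u)$ is the orthogonal projection onto $\cN$ followed by $v(\cdot)$.
By \eqref{YDEF} and the stochastic Fubini theorem, $\phi(Y^0)=\int_0^1\<n_t,dB_t\>$, which has variance $\|n\|^2$.
\end{proof}

Finally, we compare definitions with \cite[Section 5]{BMN}.
There one fixes a square-integrable covector path $\xi$ with $\dot\g=a(\g)\xi$.
The tangent space consists of the solutions of $\dot v=(\nabla_va)\xi+a\eta$ with $\s^*\eta\in L^2$ and $v_0=v_1=0$.
It does not depend on $\xi$, and the choice $\xi=\l$ gives our $\tghxy$.
For the dense set of $v$ with $\eta\in L^2$, the number $Q_\xi(v)$ is the coefficient of $\delta^2$ in $I(\o^\delta)$, where $\o^\delta=\g+\delta v+O(\delta^2)$ is a family in $\oxy$ with least controls $X(\o^\delta)^*(\xi+\delta\eta)+O(\delta^2)$.
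The form $Q_\xi$ is extended by continuity, and the minimal second variation is defined as $\inf_\xi Q_\xi$.

Since $\s^*(\xi-\l)=0$, such a family satisfies \eqref{CTRL} with $u=\delta w+O(\delta^2)$, where
$$
w=\s^*\eta+(\nabla_vX)^*(\xi-\l).
$$
The pair $\bv=(v,w)$ is admissible, and \eqref{EN} gives $Q_\xi(v)=\cQ(\bv,\bv)\ge Q(v)$.
When $\xi=\l$, we have $w=\s^*\eta$, which is the solution of least norm to $\s w=\dot v-Av$, so equality holds.
Hence $Q=\inf_\xi Q_\xi$, and $\mu_\g$ is the measure defined in \cite{BMN}.

\end{document}
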